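# A short proof of uniform decay for Ruggeri's relaxed Navier–Stokes–Fourier equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freistühler and Zhou proved that solutions of the linearized Ruggeri system with data in $L^1\cap L^2(\mathbb R^3)$ decay in $L^2$ like $(1+t)^{-3/4}$, uniformly as the relaxation times tend to zero. We give a one-page proof from the energy identity, the injectivity of one matrix, and Plancherel's theorem in time. It needs neither spectral perturbation theory nor a modified energy. The same argument covers independent relaxation times, and all symmetric systems of the same block form that satisfy the Shizuta–Kawashima condition.

## 1. Introduction

### The theorem

Ruggeri's model [R] is a symmetric hyperbolic relaxation of the compressible Navier–Stokes–Fourier equations. Its linearization at a homogeneous state of rest is system (1) of [FZ]. Written out, it is

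$$
\begin{aligned}
h_{11}\psi_t+h_{12}\vartheta_t+a\operatorname{div}u&=0,\\
a\,u_t+a\nabla\psi+b\nabla\vartheta+\theta\operatorname{div}\Sigma+\theta\nabla\sigma&=0,\\
h_{12}\psi_t+h_{22}\vartheta_t+b\operatorname{div}u+\theta^2\operatorname{div}q&=0,\\
\epsilon^2\tau_1\rho\,\Sigma_t+\theta(\nabla u)^\circ+\Sigma/\eta&=0,\\
\epsilon^2\tau_2\rho\,\sigma_t+\theta\operatorname{div}u+\sigma/\zeta&=0,\\
\epsilon^2\tau_3\rho\,q_t+\theta^2\nabla\vartheta+q/\chi&=0.
\end{aligned}\tag{1}
$$

The unknowns are the equilibrium variables $V=(\psi,u,\vartheta)$ and the dissipative variables $W=(\Sigma,\sigma,q)$, where $\Sigma$ is symmetric and trace-free. We write $M^\circ=\frac12(M+M^{\mathsf T})-\frac13(\operatorname{tr}M)I$. The constants $\theta,\rho,a,\tau_1,\tau_2,\tau_3,\eta,\zeta,\chi$ are positive, $b$ is real, and the symmetric matrix $(h_{ij})$ is positive definite.

In the notation of [FZ], $(\psi,\vartheta)=(\check\psi,\check\theta)$, $a=\hat p_\psi$, $b=\theta^2\hat p_\theta$, and $(h_{ij})$ is the $2\times2$ matrix assumed there to be positive definite. The tensor $C^{njkl}$ represents $M\mapsto M^\circ$; its normalization plays no role below.

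With $U=(V,W)$, system (1) has the form

$$
A^0U_t+\sum_jA^jU_{x_j}+LU=0,\qquad
A^0=\begin{pmatrix}H&0\\0&\epsilon^2D\end{pmatrix},\quad
L=\begin{pmatrix}0&0\\0&J\end{pmatrix}.\tag{2}
$$

The matrices $H,D,J$ are symmetric positive definite, and the $A^j$ are symmetric (we use the Frobenius inner product for $\Sigma$). None of $H,D,J,A^1,A^2,A^3$ depends on $\epsilon$. We set

$$
A(\xi)=\sum_j\xi_jA^j=\begin{pmatrix}A_{11}(\xi)&A_{12}(\xi)\\A_{21}(\xi)&A_{22}(\xi)\end{pmatrix}.
$$

**Theorem 1.** *Let $\epsilon_0>0$ be arbitrary. There is a constant $C$ such that, for all $\epsilon\in(0,\epsilon_0]$, all data $(V_0,W_0)\in L^1\cap L^2(\mathbb R^3)$ and all $t\ge0$, the solution of (1) satisfies*

$$
\|(V,\epsilon W)(t)\|_{L^2}\le C(1+t)^{-3/4}\big(\|(V_0,\epsilon W_0)\|_{L^2}+\|(V_0,\epsilon W_0)\|_{L^1}\big).
$$

### Previous work

For fixed $\epsilon$, the decay follows from the theory of Umeda, Kawashima and Shizuta [UKS, SK]. Freistühler [F1, F2] verified its hypothesis for Ruggeri's model.

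The uniform estimate, for sufficiently small $\epsilon_0$, is the main theorem of Freistühler and Zhou [FZ]. Theirs is the only proof known to me. It block-diagonalizes the $14\times14$ Fourier symbol by perturbation theory in five regimes: small frequencies, intermediate frequencies, and three ranges of $\epsilon|\xi|$ at large frequencies. Several regimes need nested decompositions and second-order eigenvalue expansions.

Uniform decay is also known for related nonlinear models. Crin-Barat, Kawashima and Xu [CKX] relax only the heat flux. Chen, Wang, Zhang and Zhao [CWZZ] relax the stress in an isentropic fluid.

The usual alternative to spectral analysis is to add cross terms to the energy [UKS, BeZ], as is done in [CWZZ]. In that method one designs the cross terms, differentiates them, chooses their weights so that the errors can be absorbed, and checks that the modified energy is equivalent to the original one.

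### What is new

The main contribution is the proof in Section 2, which has none of these steps. It rests on one observation:

> The columns of the space-time symbol $zA^0+iA(\xi)+L$ that act on $V$ do not contain $\epsilon$. They form a matrix that is homogeneous of degree one in $(z,\xi)$ and injective for $(z,\xi)\neq0$.

Thus $V$ solves an $\epsilon$-independent overdetermined elliptic system in space-time, with a source given by $W$. The energy identity already controls $W$ uniformly in $\epsilon$. One estimate then handles all $\xi$ and $\epsilon$ together, and $\epsilon_0$ need not be small.

Section 3, which is not needed for Theorem 1, extends the result to general systems and to arbitrary matrices of relaxation times.

The individual tools are classical. The kernel computation in the Lemma is the check of the Shizuta–Kawashima condition, as in [F1]. Inequality (3) is a quantitative Hautus test [H], and combining such a test with Plancherel's theorem in time is familiar in control theory [BuZ, M]. Step 3 is the easy case of Datko's argument [D], and Step 4 is standard [UKS]. Integrating in time instead of modifying the energy is also the approach of [DHHM] to kinetic equations. No result of these papers is assumed below.

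## 2. Proof of Theorem 1

The positive constants $C,K,c$ depend only on $\epsilon_0$ and on the fixed coefficients in (1). For $z\in\mathbb C$ and $\xi\in\mathbb R^3$, put

$$
P(z,\xi)=zA^0+iA(\xi)+L,\qquad
Q(z,\xi)v=P(z,\xi)\begin{pmatrix}v\\0\end{pmatrix}
=\begin{pmatrix}zHv+iA_{11}(\xi)v\\ iA_{21}(\xi)v\end{pmatrix}.
$$

Note that $Q$ does not depend on $\epsilon$.

**Lemma.** *For all $z\in\mathbb C$, $\xi\in\mathbb R^3$ and $v\in\mathbb C^5$,*

$$
(|z|+|\xi|)\,|v|\le C\,|Q(z,\xi)v|.\tag{3}
$$

*Proof.* By homogeneity, it suffices to show that the continuous function $|Q(z,\xi)v|$ has no zero on the compact set $\{|z|+|\xi|=1,\ |v|=1\}$. Suppose that $Q(z,\xi)v=0$ at a point of this set, and write $v=(\psi,u,\vartheta)$.

If $\xi=0$, then $zHv=0$, which is impossible. If $\xi\ne0$, the last three rows of (1) give

$$
(u\otimes\xi)^\circ=0,\qquad \xi\cdot u=0,\qquad \vartheta\,\xi=0 .
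$$

Hence $\vartheta=0$ and $\frac12|\xi|^2u=(u\otimes\xi)^\circ\xi=0$. The second row now reads $ia\psi\,\xi=0$. So $v=0$, a contradiction. ∎

Fix $\xi\neq0$, and let $Y(t)=(v(t),w(t))$ be any solution of the Fourier-transformed system

$$
A^0Y'+(iA(\xi)+L)Y=0.\tag{4}
$$

Its energy $E=\langle A^0Y,Y\rangle$ is comparable to $|v|^2+\epsilon^2|w|^2$, uniformly in $\epsilon$.

**Step 1. The energy identity controls $w$.** Since $A(\xi)$ is Hermitian, $E'=-2\langle Jw,w\rangle$. So $E$ is nonincreasing, and

$$
\int_0^\infty|w|^2\,dt\le CE(0).\tag{5}
$$

**Step 2. The Lemma controls $v$.** As $Y$ is bounded, its Laplace transform $\tilde Y(z)=\int_0^\infty e^{-zt}Y(t)\,dt$ exists for $\operatorname{Re}z>0$. By (4) it satisfies $P\tilde Y=A^0Y(0)$, that is,

$$
Q\tilde v=A^0Y(0)-P\begin{pmatrix}0\\ \tilde w\end{pmatrix}.
$$

Since $\epsilon\le\epsilon_0$, we have $|A^0Y(0)|^2\le\|A^0\|E(0)\le CE(0)$ and $\|P\|\le C(1+|z|+|\xi|)$. The square of (3) therefore gives

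$$
|\tilde v(z)|^2\le \frac{C\,E(0)}{(|z|+|\xi|)^2}+C\big(1+|\xi|^{-2}\big)|\tilde w(z)|^2.\tag{6}
$$

Integrate over the line $z=\gamma+is$, $s\in\mathbb R$, where $\gamma>0$. By Plancherel's theorem and $\int_{\mathbb R}(|s|+|\xi|)^{-2}ds=2/|\xi|\le1+|\xi|^{-2}$,

$$
\int_0^\infty e^{-2\gamma t}|v|^2\,dt\le C\big(1+|\xi|^{-2}\big)\Big(E(0)+\int_0^\infty|w|^2\,dt\Big).
$$

Let $\gamma\downarrow0$. Using (5) and $E\le C(|v|^2+|w|^2)$, we obtain

$$
\int_0^\infty E\,dt\le K\big(1+|\xi|^{-2}\big)E(0).\tag{7}
$$

**Step 3. Exponential decay.** Since $E$ is nonincreasing, $tE(t)\le\int_0^\infty E$. Hence $E(t_*)\le\frac12E(0)$ for $t_*=2K(1+|\xi|^{-2})$. This holds for every solution of the autonomous system (4), so it can be iterated:

$$
E(t)\le 2^{1-t/t_*}E(0)=2\exp\Big(-\frac{c\,|\xi|^2t}{1+|\xi|^2}\Big)E(0),\qquad c=\frac{\log2}{2K}.\tag{8}
$$

**Step 4. Integration in $\xi$.** Put $f=(V_0,\epsilon W_0)$ and apply (8) to $Y(t)=\hat U(t,\xi)$. By Plancherel's theorem in $x$ and $\|\hat f\|_{L^\infty}\le\|f\|_{L^1}$,

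$$
\begin{aligned}
\|(V,\epsilon W)(t)\|_{L^2}^2
&\le C\|f\|_{L^1}^2\int_{|\xi|\le1}e^{-c|\xi|^2t/2}\,d\xi+Ce^{-ct/2}\int_{|\xi|\ge1}|\hat f|^2\,d\xi\\
&\le C(1+t)^{-3/2}\big(\|f\|_{L^1}^2+\|f\|_{L^2}^2\big).
\end{aligned}
$$

This proves Theorem 1. ∎

## 3. Further consequences of the argument

### General systems and arbitrary relaxation times

The explicit form of (1) was used only in the Lemma. Consider now (2) on $\mathbb R^d$, with blocks of any size. Assume that the $A^j$ are Hermitian and that $H$ and $J$ are Hermitian positive definite. Replace $\epsilon^2D$ by an arbitrary Hermitian matrix $T\ge0$, so that $A^0=\operatorname{diag}(H,T)$. The Shizuta–Kawashima condition does not involve $T$. It reads:

**(SK)** If $\xi\ne0$, $\lambda\in\mathbb R$, $A_{11}(\xi)v=\lambda Hv$ and $A_{21}(\xi)v=0$, then $v=0$.

We allow $T$ to be singular. The compression of $J+iA_{22}(\xi)$ to $\ker T$ has positive definite Hermitian part, so it is invertible. Hence (4) determines the component of $w$ in $\ker T$ algebraically, and reduces to a linear ODE for $(v,T^{1/2}w)$. Solutions of (2) are defined through this ODE.

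**Theorem 2.** *Assume (SK). There are constants $c,C>0$, independent of $T\geq0$, such that for every $\xi\ne0$ every solution of (4) satisfies*

$$
E(t)\le2\exp\Big(-\frac{c\,t}{(1+\|T\|+|\xi|^{-1})^2}\Big)E(0).\tag{9}
$$

*Consequently, if $f=(V_0,T^{1/2}W_0)\in L^1\cap L^2(\mathbb R^d)$, then*

$$
\|(V,T^{1/2}W)(t)\|_{L^2}\le C(1+t)^{-d/4}\|f\|_{L^1}+Ce^{-ct/(1+\|T\|)^2}\|f\|_{L^2}.\tag{10}
$$

*If (SK) fails, then (9) fails for every $T\geq0$ and every $c>0$.*

*Proof.* Suppose that $Q(z,\xi)v=0$ with $v\neq0$ and $\xi\ne0$. Then $A_{21}(\xi)v=0$ and $A_{11}(\xi)v=izHv$. Pairing the second equation with $v$ shows that $iz$ is real, contrary to (SK). So (3) holds by the same compactness argument.

Step 1 is unchanged. It shows that $v$ and $A^0Y$ are bounded and that $w\in L^2(0,\infty)$, which justifies the Laplace transform in Step 2.

Put $\kappa=1+\|T\|+|\xi|^{-1}$. With constants independent of $T$,

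$$
|A^0Y(0)|^2\le C\kappa E(0),\qquad
\Big|P\begin{pmatrix}0\\ \tilde w\end{pmatrix}\Big|\le C\big(1+|\xi|+\|T\||z|\big)|\tilde w|\le C\kappa\,(|z|+|\xi|)\,|\tilde w|.
$$

Thus (6) becomes

$$
|\tilde v|^2\le \frac{C\kappa E(0)}{(|z|+|\xi|)^2}+C\kappa^2|\tilde w|^2 .
$$

Integrate as in Step 2, using $|\xi|^{-1}\le\kappa$ and $E\le C|v|^2+\kappa|w|^2$. This gives $\int_0^\infty E\,dt\le K\kappa^2E(0)$, and Step 3 yields (9).

For (10), repeat Step 4, splitting the integral at $|\xi|=(1+\|T\|)^{-1}\le1$. Below this radius $\kappa\le2/|\xi|$, and above it $\kappa\le2(1+\|T\|)$. This gives (10) after decreasing $c$.

Finally, if $(\xi,\lambda,v)$ violates (SK), then $Y(t)=(e^{-i\lambda t}v,0)$ solves (4) and has constant positive energy. ∎

For Ruggeri's system, the decay is therefore uniform when the three relaxation times range independently over any bounded subset of $[0,\infty)^3$. This includes the linearized Navier–Stokes–Fourier system itself, and the models that relax only the stress or only the heat flux.

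### The change of basis of Freistühler and Zhou

In [FZ], Theorem 1 is deduced from their Proposition 1. That proposition provides a change of basis, uniformly bounded together with its inverse, in which

$$
M=(A^0)^{-1/2}(iA(\xi)+L)(A^0)^{-1/2}
$$

has Hermitian part at least a positive constant times $\mu=|\xi|^2/(1+|\xi|^2)$. This statement also follows from Section 2.

Indeed, $M+M^*\ge0$, which settles the case $\xi=0$. For $\xi\neq0$, estimate (8) says that $\|e^{-tM}\|^2\le2e^{-c\mu t}$. So the matrix

$$
G=I+\mu\int_0^\infty e^{-tM^*}e^{-tM}\,dt
$$

satisfies $I\le G\le(1+2/c)I$ and $GM+M^*G=M+M^*+\mu I\ge\mu I$. With $R=G^{-1/2}$,

$$
R^{-1}MR+(R^{-1}MR)^*=R\,(GM+M^*G)\,R\ge\frac{\mu}{1+2/c}\,I .
$$
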